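# Fundamental Limits of Secure Aggregation over Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In secure aggregation, a server computes the sum of the inputs of $K$ users and learns nothing else, while the relays that carry the traffic learn nothing at all. The optimal communication and key rates are known for the star and for a few families of two-hop networks. We study an arbitrary directed network, of any depth and possibly with cycles, under arbitrary interactive protocols. A dealer supplies correlated keys, and each node is individually curious.

For every network in which some user has no incoming link, and hence for every hierarchical network, we determine the exact trade-off between the link rates and the source key rate. It is a polyhedron described by a linear program of polynomial size. The same polyhedron gives the exact individual key rates if one such user has a single uplink to a curious node, or if the key rates of these users add up to at least the source key rate plus one. In the remaining cases it misses their total key rate by at most one. Linear schemes with perfect security achieve the polyhedron, and the converse allows nonlinear schemes with vanishing error and leakage. We derive closed forms for rings and for multi-layer cyclic networks. We also find the exact cost of $T$ colluding users when an arbitrary backbone is fed by a densely populated access layer.

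## I. Introduction

### A. Information-Theoretic Secure Aggregation

A server in federated learning needs the sum of the users' model updates, and should not see the updates themselves. Secure aggregation [1] meets this requirement by masking the updates with keys that cancel in the sum. In the information-theoretic formulation [2], [3], the keys are truly random and cannot be reused, so they are a resource to be minimized along with communication. When $K$ users are connected directly to the server, each input symbol costs one transmitted symbol and one key symbol per user. The dealer must generate $K-1$ independent key symbols [3]. This last number is the *source key rate*.

### B. The Role of the Network

Relays can lower these costs, because they mix messages before the server sees them. Zhang, Wan, Sun, Wang, Ji and Caire [4] introduced hierarchical secure aggregation (HSA) to understand how topology affects communication and keys. They solved the two-hop tree with equal clusters, in which the relays must also learn nothing.

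Zhang, Li, Wan, Sun, Ji and Caire [5] then connected each of $K$ users to $B$ cyclically consecutive relays out of $K$. For $B<K$, the optimal relay rate and individual key rate both fall to $1/B$, and the source key rate falls to $\max\{1,K/B-1\}$. They left open the case $B=K$, general association patterns, and collusion.

The schemes and converses in these papers depend on the particular topology. They do not say what happens with more layers, with links between relays, or with feedback from the server. We address all of these with one theorem.

### C. Summary of Contributions

- We give an inner and an outer polyhedron for the rate region of every directed network (Theorem 1). They differ by at most one unit of key. On hierarchical networks they give the same trade-off between link rates and source key rate. Under either of two simple conditions they also agree on all individual key rates.
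- The scheme routes keys as a flow, with a separate flow for each curious node. One linear network code realizes all these flows together.
- The converse assigns to each link the information that is new to its receiver. This single assignment satisfies the constraints of all curious nodes simultaneously, for any interactive protocol.
- For $T$ colluding users, we determine the source key rate to within $T+1$ on every hierarchical network whose users and server may hold keys of rate one. With a dense access layer we determine all key rates exactly (Theorem 2).

### D. Related Work

The closest works are [4], [5] and the paper of Xu, Han, Wan and Ge [6]. The last considers homogeneous two-hop networks with a trusted server and colluding relays and users. It gives bounds on the key rates that are tight for certain cyclic networks. It also relates HSA to network function computation, and points to node security on general topologies as an unexplored problem. Other work on HSA treats heterogeneous security constraints [7], dropouts [8] and groupwise keys [9], all with two hops. Egger et al. [10] bound the communication cost when users reach several base stations.

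Without security, the capacity for computing a sum is the minimum cut [11]. Guang, Bai and Yeung [12] bound the secure computing capacity of acyclic networks against a link wiretapper, with independent keys at the sources. In secure network coding [13], unequal link capacities make the cut-set bound loose [14]. If every node may generate independent keys, even one tapped link gives a problem as hard as multiple unicast [15]. The case of a single key-generating node is characterized in [16]. Our problem is tractable because the dealer can correlate the keys. The randomness needed for one-shot private computation on incomplete graphs, without a dealer or link capacities, is studied in [17].

We use three standard tools: time expansion [18], generic linear network codes [19], and coset coding [20]. Generating the individual keys as linear combinations of a short source key, so that they cancel in the sum, follows [4], [5].

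*Paper Organization.* Section II states the problem, Section III the main result, and Section IV three examples. Sections V and VI contain the scheme and the converse. Section VII treats collusion, and Section VIII concludes.

*Notation Convention.* Entropies are in $q$-ary units. For a vector $u$ and an index set $\mathcal A$, we write $u(\mathcal A)=\sum_{i\in\mathcal A}u_i$. For random variables, $Z_{\mathcal A}=(Z_i)_{i\in\mathcal A}$. The links entering and leaving node $v$ form the sets $\mathrm{In}(v)$ and $\mathrm{Out}(v)$. For a node set $\Omega$, $\partial\Omega$ is the set of links that enter $\Omega$ from outside.

## II. Problem Description

The network is a finite directed graph $G=(V,E)$ without loops or parallel links. It contains a set $\mathcal K$ of $K\ge2$ users and a server $D\notin\mathcal K$. The other nodes are relays. Users may forward traffic, and the server may transmit. Let $\mathcal K_0$ be the set of users with no incoming link. We call the network *hierarchical* if $\mathcal K_0=\mathcal K$.

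User $k$ has an input $W_k$. The inputs are independent and uniform on $\mathbb F_q^L$. We write $W=W_{\mathcal K}$ and $S=\sum_kW_k$, and let $W_v$ be empty if $v$ is not a user. A dealer draws a source key $Z_\Sigma$ independent of $W$, and gives each node $v$ an individual key $Z_v$ that is a function of $Z_\Sigma$. There is no other randomness, so private coins count as key.

A protocol consists of a fixed finite sequence of links $e_1,e_2,\dots$, with repetitions allowed. At step $t$, the tail of $e_t$ sends its head a message $X_t$ from a fixed finite alphabet. The message is a function of the sender's input, its key, and the messages it has received so far. Let $M_v$ be the list of all messages received by $v$. The server must recover the sum:
$$H(S\mid Z_D,M_D)=0. \tag{1}$$

*Security model.* A set $\mathcal C$ of *curious* nodes is given, each of which has an incoming link. The standard choice is all nodes with an incoming link; omitting a node declares it trusted. We require
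$$I(W;Z_v,M_v\mid W_v)=0\qquad\text{for }v\in\mathcal C\setminus\{D\}, \tag{2}$$
$$I(W;Z_D,M_D\mid S)=0\qquad\text{if }D\in\mathcal C. \tag{3}$$

*Performance metrics.* A nonnegative tuple
$$\mathbf R=\big((R_e)_{e\in E},\ (R_{Z_v})_{v\in V},\ R_{Z_\Sigma}\big)$$
is achievable if some scheme satisfies (1)–(3) with at most $LR_e$ symbols sent on link $e$ in total, at most $LR_{Z_v}$ symbols in $Z_v$, and at most $LR_{Z_\Sigma}$ symbols in $Z_\Sigma$. The optimal region $\mathcal R^*$ is the closure of the set of achievable tuples. The model of [5] is the two-hop case with $R_{Z_v}=0$ for the relays and the server.

## III. Main Result

Consider *link loads* $u\in\mathbb R_{\ge0}^E$ and *key supplies* $z\in\mathbb R_{\ge0}^V$, and define
$$d_v=u(\mathrm{In}(v))-\mathbb 1\{v=D\}.$$
Let $\mathcal P$ be the set of tuples $\mathbf R$ for which some $(u,z)$ satisfies
$$u_e\le R_e,\qquad z_v\le R_{Z_v}\qquad\text{for all }e\text{ and }v, \tag{P1}$$
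$$u(\partial\Omega)\ge1\qquad\text{if }D\in\Omega\text{ and }\mathcal K\not\subseteq\Omega, \tag{P2}$$
$$z_v+d_v\le R_{Z_\Sigma}\qquad\text{for }v\in\mathcal C, \tag{P3}$$
$$z(\Omega\setminus\{v\})+u(\partial\Omega)\ge d_v+\mathbb 1\{D\in\Omega\}\qquad\text{for }v\in\mathcal C\text{ and }v\in\Omega\subseteq V. \tag{P4}$$
Let $\mathcal P^+$ be defined in the same way, except that the indicator in (P4) is dropped when $\mathcal K\subseteq\Omega$.

**Theorem 1.** *For every network, $\mathcal P\subseteq\mathcal R^*\subseteq\mathcal P^+$. Moreover:*

1. *A tuple with $\sum_{k\in\mathcal K_0}R_{Z_k}\ge R_{Z_\Sigma}+1$ lies in $\mathcal R^*$ if and only if it lies in $\mathcal P$. In particular, if $\mathcal K_0\neq\emptyset$, then $\mathcal R^*$ and $\mathcal P$ have the same projection onto the link rates, the source key rate, and the key rates of all nodes but one user in $\mathcal K_0$.*
2. *If some user in $\mathcal K_0$ has exactly one outgoing link, and that link enters a curious node, then $\mathcal R^*=\mathcal P$.*
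3. *A tuple in $\mathcal P^+$ moves into $\mathcal P$ if a total of one is added to the key rates of the users in $\mathcal K_0$, divided in any way. It also moves into $\mathcal P$ if $1/K$ is added to the source key rate and to the key rate of every user and of the server.*

We point out four aspects of the theorem.

1) *Meaning of the constraints.* The number $d_v$ is the amount of received information that must be hidden from $v$. By (P3), the source key has to cover the worst single node, and no more. By (P2), each user can send a unit flow to the server within the capacities $u$; the flows of different users share these capacities.

Condition (P4) says that $v$ has a *masking flow*. This is a flow within the capacities $u$ in which

- each node $w\ne v$ injects at most $z_w$,
- $v$ absorbs $u(\mathrm{In}(v))$, and
- if $v\ne D$, the server absorbs one unit.

The last unit bypasses $v$ and keeps the sum hidden from it. Lemma 1 proves the equivalence.

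2) *Computation.* The region $\mathcal P$ is described by $K+|\mathcal C|$ flows. Any linear cost can therefore be minimized over it by a linear program of polynomial size.

3) *Optimality of linear schemes.* The outer bound remains valid if (1)–(3) hold only up to $o(L)$. So in cases 1 and 2, nonlinear coding, small error and small leakage bring no gain.

4) *What remains undetermined.* We do not decide membership in $\mathcal R^*$ for tuples in $\mathcal P^+\setminus\mathcal P$. Some are achievable, for instance the optimal tuple of [5] for $K/2<B<K$. On a hierarchical network with a common key rate $R_Z$ for all users, the uncertainty in $R_Z$ is at most $1/K$. It disappears when $KR_Z\ge R_{Z_\Sigma}+1$.

## IV. Examples

In this section only users hold keys, and all relays and the server are curious.

**Example 1 (A ring of relays).** There are $K\ge3$ users and $K$ relays. User $k$ has a key of rate one and a link of rate one to relay $k$. Relay $k$ has a link of rate one to the server and a link of rate $\lambda$ to relay $k+1\pmod K$. The least source key rate is
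$$\max\Big\{K-1-K\lambda,\ \frac{2K-1}{K+1}\Big\}.$$
Lateral links of rate below one thus reduce the source key rate from $K-1$ to less than two.

For the lower bound, let $\bar\lambda\le\lambda$ be the average lateral load. By (P2), every user link has load at least one, and the two links leaving a relay have total load at least one. So $d_D\ge K-1-K\bar\lambda$, and some relay has $d_v\ge1+\bar\lambda$. These two bounds are equal at $\bar\lambda=(K-2)/(K+1)$, and (P3) gives the claim.

For achievability we may assume $\lambda\le(K-2)/(K+1)$. Put loads $1$, $\lambda$ and $1-\lambda$ on the user, lateral and server links, and let $z_k=1$. A nonempty proper subset of the relays has outgoing load at least $(1-\lambda)+\lambda$, and $K(1-\lambda)\ge1$, so (P2) holds.

To mask relay $k$, user $k$ sends it one unit and user $k-1$ sends it $\lambda$. Each user other than $k$ can also send $1-\lambda$ through its own relay to the server, and $(K-1)(1-\lambda)\ge1$. To mask the server, every user sends it $1-\lambda$.

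Here is a scheme for $K=3$, $\lambda=1/4$ and $L=4$, over a large field. In slot $t\in\{0,1,2,3\}$, user $k$ sends $W_{k,t}+N_{k,t}$, where $N_{1,t}+N_{2,t}+N_{3,t}=0$. In slot $t\ge1$, relay $t$ passes its symbol to the next relay, which adds it to its own. All remaining symbols go to the server.

The possible masks form a space of dimension 8. Each relay sees 5 independent linear functions of the masks, and the server sees $2+1+1+1=5$. The dealer draws the masks from a 5-dimensional subspace on which all four of these observations have rank 5. Each node's view then has the same distribution as with fully random zero-sum masks. The source key rate is $5/4$, although each slot on its own would need rate 2. ◊

**Example 2 (Cyclic association with $h$ layers).** Place the users in layer $0$, and $K$ relays in each of the layers $1,\dots,h$. Position $p$ in one layer is connected to positions $p,\dots,p+B-1\pmod K$ in the next. Layer $h$ is connected to the server. Put $\beta_i=i(B-1)+1$ and $\beta=\beta_h$, and assume $K\ge2\beta$.

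Let $R_X$ be the total upload rate of each user, $R_Y$ the average rate of the server links, and $R_Z$ the key rate of each user. Links between relays are unrestricted. The optimal region is
$$R_X\ge1,\qquad R_Y\ge\frac1\beta,\qquad R_Z\ge\frac1B,\qquad R_{Z_\Sigma}\ge\frac K\beta-1.$$

For the converse, (P2) gives $u(\mathrm{Out}(k))\ge1$. It also gives total load at least one to the $\beta$ server links that user $k$ can reach. Averaging over $k$ yields $u(\mathrm{In}(D))\ge K/\beta$, which proves the bounds on $R_Y$ and $R_{Z_\Sigma}$. For a link $(k,v)$, (P4) with $\Omega=\{k,v\}$ gives $z_k\ge u_{kv}$. Hence $R_Z\ge1/B$.

For achievability, put load $1/\beta_i$ on each link into layer $i$ and load $1/\beta$ on each server link. Let $z_k=1/B$. For $x$ uniform on $[0,1)$, route user $k$ through position $k+\lfloor x\beta_i\rfloor$ in layer $i$. This is a unit flow within the loads, so (P2) holds. A relay in layer $i$ has $d_v=B/\beta_i\le1\le d_D$, so (P3) holds with $R_{Z_\Sigma}=d_D=K/\beta-1$.

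The masking flows use paths that keep their position from layer to layer. For a relay in layer $i$, the users at the positions of its $B$ in-neighbours send $1/\beta_i$ each to that relay. Another $\beta$ users send $1/\beta$ each to the server. To mask the server, all users send $1/\beta$. ◊

**Example 3 (One layer, including $B=K$).** Let $h=1$ and $B\le K$. The lower bounds of Example 2 still hold, and $\mathcal P^+$ gives three more.

- The average relay has $d_v\ge1$, so $R_{Z_\Sigma}\ge1$.
- By (P4) with $\Omega=\{v,D\}$, the server links of the relays other than $v$ have total load at least one. So $R_Y\ge1/(K-1)$.
- By (P4) with $\Omega=V\setminus\{k\}$, we have $(K-1)R_Z+u(\mathrm{Out}(k))\ge u(\mathrm{In}(v))+1$. Averaging over users $k$ and relays $v$ cancels the loads, so $R_Z\ge1/(K-1)$.

This recovers the converse of [5]. For $B=K$ it shows that the tuple $(1,\frac1{K-1},\frac1{K-1},1)$ achieved in [5] is optimal in every coordinate. In particular, it proves the conjecture made there that $(1,\frac1{K-1},\frac1K,1)$ is not achievable. ◊

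## V. General Scheme

We prove $\mathcal P\subseteq\mathcal R^*$. Write $\rho$ for $R_{Z_\Sigma}$. Conditions (P2)–(P4) define a rational polyhedron in $(u,z,\rho)$, and its rational points are dense in it. It is therefore enough to approach the rates $(u,z,\rho)$ for a rational point.

Let $m$ be a common denominator, and replace each link $e$ by $mu_e$ parallel *unit links*. Put
$$\nu=|V|,\qquad \ell=\nu m\,u(E),$$
and fix an integer $n$ with $nm>\ell$. We work over an extension $\mathbb F$ of $\mathbb F_q$, chosen large enough after $n$ is fixed.

### A. From Cuts to Paths

**Lemma 1.** *Condition (P2) holds if and only if every user has a unit flow to $D$ within $u$. Condition (P4) holds for $v$ if and only if $v$ has a masking flow. After scaling by $m$, each of these flows can be chosen as a family of simple paths that share no unit link. Paths of length zero at $D$ are allowed.*

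*Proof.* The first statement is the max-flow min-cut theorem.

For the second, add a source with a link of capacity $z_w$ to each $w\neq v$. Add a sink with a link of capacity $u(\mathrm{In}(v))$ from $v$ and, if $v\ne D$, a link of capacity one from $D$. A masking flow is a flow that saturates the links into the sink. Its value is $d_v+1$.

Consider a cut whose sink side meets $V$ in $\Omega$. If $v\notin\Omega$, moving $v$ into $\Omega$ removes capacity $u(\mathrm{In}(v))$ and adds at most that much. So only cuts with $v\in\Omega$ matter. Such a cut has capacity
$$z(\Omega\setminus\{v\})+u(\partial\Omega)+\mathbb 1\{D\notin\Omega\}.$$
This is at least $d_v+1$ exactly when (P4) holds. The last statement follows from integrality and path decomposition. ∎

We will also use the following fact.

**Lemma 2.** *Let $\Phi_1,\dots,\Phi_J$ be linear maps on $\mathbb F^p$, let $s\le p$, and let $|\mathbb F|>(J+1)s$. Then there is a subspace of dimension $s$ on which each $\Phi_j$ has rank $\min\{s,\operatorname{rank}\Phi_j\}$.*

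*Proof.* Take the column span of a $p\times s$ matrix of indeterminates. Full column rank and each of the $J$ rank conditions follow from the nonvanishing of one minor, which is a nonzero polynomial of degree at most $s$. The product of these minors has degree less than $|\mathbb F|$, so it is nonzero at some point. ∎

### B. Message Design

Each node $w$ holds $nmz_w$ key symbols. Let $\zeta$ be the vector of all key symbols. Each user $k$ feeds a vector $\xi_k\in\mathbb F^{nm}$ into the network.

The protocol has $n+\nu$ rounds. In each round, every unit link carries one linear combination of the symbols that its tail held before that round. At the end, the server outputs $nm$ linear combinations of its key symbols and its received symbols. Write the output as
$$y=\sum_k\mathbf A_k\xi_k+\mathbf H\zeta.$$
Let $U_v$ list the key symbols and the received symbols of $v$. Then
$$U_v=\mathbf F_v\zeta+\sum_k\mathbf G_{v,k}\xi_k.$$
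The entries of all these matrices are polynomials in the coding coefficients.

**Lemma 3.** *The coefficients can be chosen so that every $\mathbf A_k$ is invertible and, for every $v\in\mathcal C$,*
$$\operatorname{rank}\begin{bmatrix}\mathbf F_v\\ \mathbf H\end{bmatrix}\ge nm(z_v+d_v+1). \tag{4}$$

*Proof.* Fix $v$ and take the $m(d_v+1)$ paths of its masking flow. Launch a copy of each path in each of the rounds $1,\dots,n$, and advance it by one link per round. Every copy arrives before the protocol ends. No two copies use the same unit link in the same round.

At most $nmz_w$ copies start at $w$, and none starts at $v$. We can therefore give each copy its own key symbol from its starting node, and forward that symbol along the copy. If $v\neq D$, assign the $nm$ copies that end at $D$ to the $nm$ output coordinates. Set all other coefficients to zero.

The matrix in (4) now has $nm(d_v+1)$ distinct unit rows from the copies. It has $nmz_v$ further distinct unit rows from the key of $v$. So some minor of the required order is a nonzero polynomial in the coefficients.

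Routing $\xi_k$ along the unit flow of user $k$ shows in the same way that $\det\mathbf A_k$ is a nonzero polynomial. Over a large enough field, one choice of coefficients makes all these polynomials nonzero. ∎

Fix such a code. To transmit a vector $W'_k\in\mathbb F^{nm}$, user $k$ feeds $\xi_k=\mathbf A_k^{-1}W'_k$.

### C. Key Generation

The keys must lie in $\ker\mathbf H$ in order to cancel. Since $\mathbf H$ has $nm$ rows, (4) gives
$$\dim\mathbf F_v(\ker\mathbf H)=\operatorname{rank}\begin{bmatrix}\mathbf F_v\\ \mathbf H\end{bmatrix}-\operatorname{rank}\mathbf H\ge nm(z_v+d_v).$$
By (P3) and Lemma 2, there is a subspace $\mathcal Z\subseteq\ker\mathbf H$ of dimension at most $nm\rho$ such that
$$\dim\mathbf F_v\mathcal Z\ge nm(z_v+d_v)\qquad\text{for all }v\in\mathcal C. \tag{5}$$
The dealer draws $\zeta$ uniformly from $\mathcal Z$ and gives each node its coordinates. The server's output is then $S'=\sum_kW'_k$.

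**Lemma 4.** *For each $v\in\mathcal C$ there are linear maps $\Lambda_{v,k}:\mathbb F^{nm}\to\mathbb F^\ell$ with the following property. For $v\ne D$, the distribution of $U_v$ given $(W'_k)_k$ depends only on $\sum_k\Lambda_{v,k}W'_k$. For $v=D$, it depends only on that vector and on $S'$. For any chosen user $k_0$, we may take $\Lambda_{D,k_0}=0$.*

*Proof.* The number of coordinates of $U_v$ is
$$nmz_v+(n+\nu)m\,u(\mathrm{In}(v))\le nm\big(z_v+d_v+\mathbb 1\{v=D\}\big)+\ell.$$
Given the vectors $W'_k$, the view $U_v$ is uniform on a coset of $\mathbf F_v\mathcal Z$. That coset is a linear function of the $W'_k$. By (5), this function has rank at most $\ell$ if $v\ne D$, and at most $nm+\ell$ if $v=D$. This proves the claim for $v\neq D$.

The server's output is a linear function of $U_D$ that vanishes on $\mathbf F_D\mathcal Z$. So the coset determines $S'$, which is a linear function of rank $nm$. The coset is therefore determined by $S'$ and at most $\ell$ further linear forms. Subtracting $\Lambda_{D,k_0}S'$ from these forms gives the last statement. ∎

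### D. Removing the Remaining Leakage

The leakage in Lemma 4 comes from the start and the end of the protocol, and its size $\ell$ does not depend on $n$. We remove it by coset coding.

By Lemma 2, choose a subspace $\mathcal Q\subseteq\mathbb F^{nm}$ of dimension $\ell$ such that $\Lambda_{v,k}\mathcal Q=\operatorname{Im}\Lambda_{v,k}$ for all $v$ and $k$. Identify the input space with a complement of $\mathcal Q$, so that each input has $nm-\ell$ symbols of $\mathbb F$. The dealer gives user $k$ an independent uniform $Q_k\in\mathcal Q$, and the user transmits
$$W'_k=W_k+Q_k.$$

*Recovery.* The server obtains $S$ by projecting $S'$ along $\mathcal Q$.

*Security of a node $v\ne D$.* Fix $W$, and also fix $Q_v$ if $v$ is a user. The vector $\sum_{k\ne v}\Lambda_{v,k}W'_k$ is uniform on $\sum_{k\ne v}\operatorname{Im}\Lambda_{v,k}$, whatever the value of $W$. By Lemma 4, the distribution of the whole view of $v$ depends on $W$ only through $W_v$. This is (2).

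*Server security.* Fix $W$. The vector $\sum_k\Lambda_{D,k}W'_k$ is uniform on a fixed subspace, and it does not involve $Q_{k_0}$. Because of $Q_{k_0}$, the sum $S'$ is independent of that vector and uniform on $S+\mathcal Q$. By Lemma 4, the distribution of the server's view depends on $W$ only through $S$. This is (3).

*Rates.* The link, individual key and source key rates are at most
$$\frac{(n+\nu)mu_e}{nm-\ell},\qquad\frac{nmz_v+\ell\,\mathbb 1\{v\in\mathcal K\}}{nm-\ell},\qquad\frac{nm\rho+K\ell}{nm-\ell}.$$
They tend to $u_e$, $z_v$ and $\rho$ as $n\to\infty$. Hence $\mathcal P\subseteq\mathcal R^*$. ∎

**Remark 1.** Security holds for every distribution of the inputs. A relay with $z_v=0$ needs no key at any block length, and neither does a server with $z_D=0$. If $G$ is acyclic, we may use each unit link once, in topological order. The argument then works with $n=1$ and $\ell=0$, so rational points are achieved exactly.

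## VI. Converse

Consider any scheme for which the left sides of (1)–(3) are at most $\delta L$. Of the key sizes we use only the entropies $H(Z_v)$ and $H(Z_\Sigma)$.

### A. Loads of an Arbitrary Protocol

Let $M_v^{<t}$ be the messages received by $v$ before step $t$. For a link $e$ with head $b$, and for a node $v$, define
$$u_e=\frac1L\sum_{t:\,e_t=e}H\big(X_t\mid M_b^{<t},Z_b,W_b\big),\qquad z_v=\frac{H(Z_v)}L. \tag{6}$$
These satisfy (P1). By the chain rule,
$$L\,u(\mathrm{In}(v))=H(M_v\mid Z_v,W_v). \tag{7}$$
The loads are small enough to make (7) an equality. The next lemma shows that they are still large enough to bound every cut.

**Lemma 5.** *For every $\Omega\subseteq V$ and every $v\in\mathcal C$,*
$$H(M_\Omega\mid Z_\Omega,W_\Omega)\le L\,u(\partial\Omega), \tag{8}$$
$$H(M_v\mid Z_v,W)\ge L(d_v-\delta). \tag{9}$$

*Proof.* Expand the left side of (8) by the chain rule, in time order. A message sent from inside $\Omega$ is a function of the conditioning variables, so it contributes zero. A message entering $\Omega$ at a node $b$ is conditioned on at least $(M_b^{<t},Z_b,W_b)$. It therefore contributes at most its term in (6). This proves (8).

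By (7), the left side of (9) equals
$$L\,u(\mathrm{In}(v))-I(M_v;W\mid Z_v,W_v).$$
For $v\ne D$, the subtracted term is at most $\delta L$ by node security. For $v=D$, it is at most
$$I(Z_D,M_D;S)+I(Z_D,M_D;W\mid S)\le L+\delta L.\qquad∎$$

### B. The Outer Bound

*Proof of (P2).* Suppose $D\in\Omega$ and some user lies outside $\Omega$. Then $S$ is uniform given $(Z_\Omega,W_\Omega)$. Recovery and (8) give
$$L(1-\delta)\le I(M_\Omega;S\mid Z_\Omega,W_\Omega)\le L\,u(\partial\Omega).$$

*Proof of (P3).* All keys and messages are functions of $(W,Z_\Sigma)$, and the keys are independent of $W$. By (9),
$$H(Z_\Sigma)\ge H(Z_v,M_v\mid W)=H(Z_v)+H(M_v\mid Z_v,W)\ge L(z_v+d_v-\delta).$$

*Proof of (P4), as modified in $\mathcal P^+$.* Let $v\in\mathcal C\cap\Omega$. By (8) and (9),
$$\begin{aligned}
L\big(z(\Omega\setminus\{v\})+u(\partial\Omega)\big)&\ge H(Z_\Omega,M_\Omega\mid Z_v,W_\Omega)\\
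&=H(Z_\Omega,M_\Omega\mid Z_v,W)+I(Z_\Omega,M_\Omega;W\mid Z_v,W_\Omega)\\
&\ge L(d_v-\delta)+I(Z_\Omega,M_\Omega;S\mid Z_v,W_\Omega).
\end{aligned}$$
The last term is nonnegative. If $D\in\Omega$ and $\mathcal K\not\subseteq\Omega$, it is at least $L(1-\delta)$, because $S$ is then uniform given $(Z_v,W_\Omega)$ and is recovered inside $\Omega$.

So $(u,z)$ satisfies the constraints of $\mathcal P^+$ up to $2\delta$. Take a sequence of schemes whose rates tend to $\mathbf R$ and for which $\delta\to0$. The vectors $(u,z)$ are bounded, and any limit point shows that $\mathbf R\in\mathcal P^+$. ∎

### C. When the Bounds Coincide

Let $(u,z)$ show that a tuple lies in $\mathcal P^+$. The only constraints of $\mathcal P$ that can fail are the instances of (P4) with
$$\Omega\supseteq\mathcal K\cup\{D,v\}, \tag{10}$$
and each of them fails by at most one. Users in $\mathcal K_0$ are not in $\mathcal C$. Raising their supplies therefore preserves (P2)–(P4).

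*Part 1.* Raise $z_k$ to $R_{Z_k}$ for every $k\in\mathcal K_0$. For $\Omega$ as in (10), the hypothesis and (P3) give
$$z(\Omega\setminus\{v\})\ge R_{Z_\Sigma}+1\ge d_v+1.$$
The statement about projections follows by making the omitted key rate large.

*Part 2.* Let $e=(k,a)$ be the single outgoing link of the user $k\in\mathcal K_0$. Apply the modified (P4) to the node $a$ and the set $\{k,a\}$. Since $K\ge2$, it reads
$$z_k+u(\mathrm{In}(a))-u_e\ge u(\mathrm{In}(a)),$$
whether or not $a=D$. Hence $z_k\ge u_e$.

Now take $\Omega$ as in (10), and let $\Omega'=\Omega\setminus\{k\}$. The set $\Omega'$ omits a user, so (P4) holds for it in full. Also $u(\partial\Omega')\le u(\partial\Omega)+u_e$. Therefore
$$z(\Omega\setminus\{v\})+u(\partial\Omega)\ge z(\Omega'\setminus\{v\})+u(\partial\Omega')\ge d_v+1.$$

*Part 3.* For $\Omega$ as in (10), the set $\Omega\setminus\{v\}$ contains all of $\mathcal K_0$. It also contains at least $K$ of the $K+1$ nodes in $\mathcal K\cup\{D\}$. Either increase in the supplies thus adds at least one to the left side of (P4). In the second case, the increase in the source key rate preserves (P3).

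This completes the proof of Theorem 1. ∎

## VII. Discussion: Colluding Users

In this section the network is hierarchical, $\mathcal C\neq\emptyset$, and $T<K$. As in [4], a scheme is *$T$-secure* if (2) and (3) also hold when conditioned on $(W_{\mathcal T},Z_{\mathcal T})$, for every set $\mathcal T$ of at most $T$ users. Achievability again refers to the closure. We fix the link rates and define
$$\kappa=\min\Big\{\max_{v\in\mathcal C}d_v:\ 0\le u_e\le R_e\text{ for all }e,\ u\text{ satisfies (P2)}\Big\}.$$

Call the out-neighbours of users *access relays*, and put $r_k=\max_aR_{ka}$, with $R_{ka}=0$ for a missing link. Two users are *twins* if they have the same links with the same rates. We call the network *$T$-dense* if the following hold.

- **(A1)** Only users hold keys, and every node with an incoming link is curious.
- **(A2)** Access relays differ from $D$ and receive links only from users. None is adjacent to all users.
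- **(A3)** The links of each user have positive rates that add up to one, the least possible total.
- **(A4)** Every class of twins has at least $T+\mu$ members. Here $\mu$ is an integer with $\mu r_k\ge1$ and $\mu r_kR_{ka}\ge\sum_{e\in\mathrm{Out}(a)}R_e$ for every user link $(k,a)$.

The network behind the access relays is arbitrary. Let $\rho_0$ be the least source key rate when there is no collusion, the access relays are trusted, and the users' key rates are unrestricted. By part 1 of Theorem 1, $\rho_0$ is the value of a linear program; it is $\infty$ if that program is infeasible.

**Theorem 2.**

*(a) Suppose $\kappa$ is finite, and the users and the server may hold keys of rate one. Then the least $T$-secure source key rate lies in $[\kappa,\kappa+T+1]$.*

*(b) On a $T$-dense network, key rates are $T$-securely achievable if and only if $R_{Z_k}\ge r_k$ for every user $k$, and*
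$$R_{Z_\Sigma}\ge\max_{|\mathcal T|=T}\Big(r(\mathcal T)+\max\Big\{\rho_0,\ \max_a\sum_{k\notin\mathcal T}R_{ka}\Big\}\Big). \tag{11}$$

For example, take $N$ relays with cyclic association number $B<N$ and all links of rate $1/B$. Suppose each of the $N$ cyclic patterns is used by $c\ge T+B$ users. Then (11) reads
$$R_{Z_\Sigma}\ge\frac TB+\max\Big\{c,\ \frac NB-1\Big\}.$$
Each colluder costs only $1/B$. For $B=1$ this agrees with [4].

*Proof of (a).* The lower bound follows from $\mathcal P^+$.

For the upper bound, use the code of Section V-B with no key symbols; it requires only (P2). User $k$ holds a mask $N_k\in\mathbb F^{nm}$ and transmits $W_k+N_k$. The server holds $\sum_kN_k$ and subtracts it.

Suppose first that the masks are independent and uniform. Then the masked inputs of the users outside $\mathcal T$ are independent of $(W,N_{\mathcal T})$. The server's key reveals only $S$ in addition. So the scheme is $T$-secure.

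The view of $v$ and $\mathcal T$ depends on the masks through a linear map of rank at most $nm(T+d_v+1)+\ell$. For $v=D$, this uses the fact that the mask part of the received symbols already determines $\sum_kN_k$. By Lemma 2, we can draw the masks from a subspace of dimension at most $nm(\kappa+T+1)+\ell$ on which all these maps keep their images. This changes the distribution of no view. Let $n\to\infty$. ∎

Part (b) needs a collusion-resistant form of the scheme.

**Lemma 6.** *Suppose $u$ satisfies (P2). Suppose also that, for each $|\mathcal T|\le T$, the restriction of $(u,z)$ to $G-\mathcal T$ satisfies (P3) and (P4) with source key rate $\rho-z(\mathcal T)$. Then the rates $(u,z,\rho)$ are $T$-securely achievable.*

*Proof.* Follow Section V with one observer for each pair $(v,\mathcal T)$, and compute $d_v$ in $G-\mathcal T$. The vector $U_{v,\mathcal T}$ lists the key symbols of $\mathcal T$ and of $v$, and the symbols that $v$ receives from outside $\mathcal T$. Together with $W_{\mathcal T}$ and $Q_{\mathcal T}$, it determines the view of the coalition.

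Masking flows in $G-\mathcal T$ use no key symbol of $\mathcal T$. So the rank bounds (4) and (5) and the length of $U_{v,\mathcal T}$ all gain the same term $nmz(\mathcal T)$. Lemma 4 and Section V-D then apply with $W_{\mathcal T}$ and $Q_{\mathcal T}$ fixed, with sums taken over the other users, and with $k_0\notin\mathcal T$. ∎

*Proof of (b), achievability.* Take $(u,z')$ attaining $\rho_0$ in $\mathcal P$. Set $u_{ka}=R_{ka}$ on the user links and $z_k=r_k$. Fix $\mathcal T$. Every class keeps at least $\mu$ users outside $\mathcal T$. We construct the masking flows in $G-\mathcal T$.

Let $v$ be a curious node other than an access relay. Its masking flow for $(u,z')$ draws at most $\sum_{e\in\mathrm{Out}(a)}R_e$ from each access relay $a$. By (A4), the remaining users can deliver these amounts, with user $k$ sending at most $r_kR_{ka}$ on link $(k,a)$. By (A3), user $k$ then injects at most $r_k$ in total.

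Let $v$ be an access relay. Each remaining neighbour $k$ sends it $R_{kv}\le r_k$. By (A2), some class is not adjacent to $v$, and the unit flow of a member of that class avoids $v$. Spread the first hop of this flow equally over $\mu$ remaining twins. Each of them injects $1/\mu\le r_k$.

Condition (P3) in $G-\mathcal T$ follows from (11). Sets with $|\mathcal T|<T$ add nothing, because $r_k\ge R_{ka}$. Lemma 6 now applies.

*Proof of (b), converse.* Consider $T$-secure schemes whose rates tend to the given tuple. Let $X_{ka}$ be everything that user $k$ sends to $a$.

Given $Z_\Sigma$ and the other inputs, the messages of user $k$ determine $S$, and hence $W_k$. With (A3), this gives
$$H(X_{ka}\mid Z_\Sigma)\ge L(R_{ka}-o(1)).$$
Messages of different users are independent given $Z_\Sigma$. The security of $a$ therefore gives, for $k\notin\mathcal T$,
$$H(Z_k\mid Z_{\mathcal T})\ge H(X_{ka}\mid W,Z_{\mathcal T})=H(X_{ka}\mid W_{\mathcal T},Z_{\mathcal T})\ge L(R_{ka}-o(1)).$$
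Hence $R_{Z_k}\ge r_k$, and the chain rule gives $H(Z_{\mathcal T})\ge L(r(\mathcal T)-o(1))$. In the same way,
$$H(Z_\Sigma\mid Z_{\mathcal T})\ge H(M_a\mid W,Z_{\mathcal T})=H(M_a\mid W_{\mathcal T},Z_{\mathcal T})\ge L\Big(\sum_{k\notin\mathcal T}R_{ka}-o(1)\Big).$$
This proves the part of (11) that involves the access relays.

For the part involving $\rho_0$, fix a value of $(W_{\mathcal T},Z_{\mathcal T})$ for which the conditional entropy of $Z_\Sigma$ is at most its average. The messages of $\mathcal T$ become constants. What remains is a secure scheme on $G-\mathcal T$, with source key entropy at most $L(R_{Z_\Sigma}-r(\mathcal T)+o(1))$. At least two users remain, by (A2) and (A4).

Declare the access relays trusted and raise the users' key rates. Section VI then gives loads on $G-\mathcal T$ that satisfy (P1)–(P4) with source key rate $R_{Z_\Sigma}-r(\mathcal T)$.

Extend these loads to $G$ by putting $u_{ka}=R_{ka}$ on all user links. Each user in $\mathcal T$ can copy the unit flow of a twin, and the masking flows are unchanged. So $\rho_0\le R_{Z_\Sigma}-r(\mathcal T)$. ∎

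## VIII. Conclusion

Against individually curious nodes, the cost of secure aggregation is governed by flows. Each input must reach the server, key must fill the incoming links of each curious node, and the source key must cover the most heavily loaded node. These conditions give the exact trade-off between link rates and source key rate on every hierarchical network. They also give the individual key rates, up to one unit in total.

Two questions remain. The first is to decide which tuples in $\mathcal P^+\setminus\mathcal P$ are achievable. The second is to find exact rates under collusion without the density assumption, and for coalitions of several relays. In the latter case the views of different nodes overlap, so the identity (7) no longer measures what the adversary sees.
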